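\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathfrak H}
\newcommand{\sW}{\mathcal W}
\newcommand{\pd}{\partial}
\newcommand{\Hyp}{\mathrm{Hyp}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\disc}{\operatorname{disc}}

\begin{document}
\title{Stable equations for Jacobians\\ and for hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\Hyp_g\subset M_g\subset A_g$ be the coarse moduli spaces, over $\C$, of
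hyperelliptic curves, of all curves and of principally polarized abelian
varieties. We write $A_g^S$ for the Satake compactification and $M_g^S$ for the
closure of $M_g$ in it. A \emph{stable} Siegel modular form is a sequence
$(F_g)$ of forms of one weight $k$ with $\Phi(F_{g+1})=F_g$, where $\Phi$ is the
Siegel operator. By Freitag's theorem [Fr1], the theta series $\Theta_L$ of the
even unimodular lattices of rank $2k$ are a basis of these forms. (All lattices
are positive definite.)

The relation between stable forms and the Schottky problem has been described
as follows. Codogni and Shepherd-Barron [CSB, Theorem 1.1] assert that the
scheme $M_{g+m}^S\cap A_g^S$ is a thickening of $M_g^S$ of order at least $m$,
and deduce that no stable form vanishes on all Jacobians. Shepherd-Barron [SB]
extends the argument to $n$-gonal curves with $n\ge3$. For hyperelliptic curves,
by contrast, Codogni [C] finds a transverse intersection and many stable
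equations.

We show that both halves of this picture must be changed. First, the Jacobian
locus meets the boundary transversally, and locally it is cut out by stable
equations.

\begin{theorem}[= \ref{transverse}]\label{A}
For every $g\ge4$ there is a dense open subset $U$ of $M_g$ along which the
scheme $M_{g+m}^S\cap A_g^S$ is equal to $M_g$, for all $m$.
\end{theorem}

The equations are explicit averages of Schottky--Jung relations. Each is a
sequence of holomorphic germs on the spaces $A_{g+m}^S$, $m\ge0$, that vanish on
$M_{g+m}^S$ and are compatible under restriction.

So Theorem 1.1 of [CSB] fails for every $g\ge4$ and $m\ge1$. The final theorem
of [SB], on the contact of the $n$-gonal divisor with $A_g$, fails too, since
that divisor lies in $M_{g+1}$. The two papers share one faulty step, which we
identify after Proposition \ref{first}. Their statements that no \emph{global}
stable form vanishes on these loci are not contradicted, but the proofs given
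there use that step. We do not decide those statements in general. For almost
all lattices we prove something stronger: hyperelliptic curves are already
enough.

\begin{theorem}[= \ref{rigid}]\label{B}
Let $L$ be an even unimodular lattice with no vectors of norm $2$ or $4$. Then
$\Theta_L$ has coefficient zero in every stable form that vanishes on all the
loci $\Hyp_g$. In particular, $L$ is determined, among all even unimodular
lattices of its rank, by the values of $\Theta_L$ at hyperelliptic period
matrices.
\end{theorem}

In rank $2k$ the hypothesis excludes a fraction at most $(4\pi)^k/(k-1)!$ of the
lattices, counted by mass. The theorem disproves the rank $48$ case of
[C, Theorem 1.4]. The cases of rank $24$ and $32$ of that theorem are correct,
and the second shows that vectors of norm $4$ cannot be allowed.

Codogni also expected there to be infinitely many pairs of lattices that give
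stable equations of the hyperelliptic locus. This holds in a strong form.

\begin{theorem}[= \ref{infinite}]\label{C}
The ideal of stable forms that vanish on all the loci $\Hyp_g$ is not finitely
generated. It needs a new generator in each of the weights $8,12,16,\dots$.
\end{theorem}

Finally, [SB] leaves open whether the Schottky form
$\Theta_{E_8^2}-\Theta_{D_{16}^+}$ vanishes on plane quintics.

\begin{theorem}[= \ref{quintic}]\label{D}
On plane quintics the Schottky form of genus $6$ is a non-zero multiple of the
discriminant. So it vanishes at no smooth plane quintic.
\end{theorem}

Van Geemen [vG] proved that the Schottky--Jung relations define $M_g$ up to
extra components, and Farkas, Grushevsky and Salvati Manni [FGSM] made this
explicit. From [FGSM] we take the use of Riemann relations summed over
characteristics, and the triangular pattern in the proof of their independence.
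The new point in Theorem \ref{A} is that suitable branches of such relations can
be averaged to give holomorphic functions at the Satake boundary.

Theorem \ref{B} comes from comparing two variations of a hyperelliptic curve to
second order. The induction in its proof was suggested by the fact that the
orthogonal invariants of a Heisenberg vertex algebra are generated by a field of
weight $4$ [L], although no vertex algebras are used. Theorem \ref{C} extends
arguments of Poor [P] and Codogni [C] to lattices that are not unimodular.

\section{Variations}

Let $C$ be a curve of genus $g\ge1$ with a symplectic homology basis
$(A_p,B_p)$, normalized differentials $\omega_p$ and period matrix $\tau$. Given
a local co-ordinate $z$ at a point $a$, we write $\omega_p(a)$ and
$\dot\omega_p(a)$ for the value and the derivative of $\omega_p/dz$ at $a$. If
$F$ is holomorphic near $\tau$ in the Siegel space $\HH_g$, define the symmetric
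matrix $(\pd_{pq}F)$ by $dF=\sum_{p,q}\pd_{pq}F\,d\tau_{pq}$, and put
$$Q_F(a,b)=\sum_{p,q}\pd_{pq}F(\tau)\,\omega_p(a)\,\omega_q(b).$$
This is a symmetric section of $K_C\boxtimes K_C$, and it is identically zero
only if $dF(\tau)=0$.

Points of $\HH_{g+m}$ are written in blocks as
$T=\left(\begin{smallmatrix}\tau&Z\\ {}^tZ&W\end{smallmatrix}\right)$. When
$m=1$ we put $\xi=\exp2\pi iW$.

Fay's variation smooths the nodal curve $C/(a\sim b)$ by the equation
$z_az_b=t$. Let $E$ be the prime form of $C$. By [F, Ch.~III], as corrected in
[Y], the blocks of the period matrix satisfy
\begin{align}
\tau_{pq}(t)&=\tau_{pq}-2\pi i\,t\,
\bigl(\omega_p(a)\omega_q(b)+\omega_q(a)\omega_p(b)\bigr)+O(t^2),\label{tau}\\
Z(t)&=\int_a^b\omega+O(t),\qquad \xi(t)=-\frac{t}{E(a,b)^2}+O(t^2).\label{xi}
\end{align}
The functions $\tau,Z,\xi$ are holomorphic on the deformation space of the nodal
curve, and $\xi$ vanishes on the nodal locus. So (\ref{xi}) holds for every
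smoothing with local equation $XY=t$, where $X,Y$ agree to first order with
$z_a,z_b$ on the two branches.

Let $B$ be the normalized bidifferential of the second kind. Every theta
function $\varphi$ of order $2$ on the Jacobian of $C$ satisfies Fay's identity
\begin{equation}\label{fay}
\frac{\varphi\bigl(\int_a^b\omega\bigr)}{E(a,b)^2}
=\varphi(0)B(a,b)+\frac12\sum_{p,q}
\frac{\pd^2\varphi}{\pd Z_p\pd Z_q}(0)\,\omega_p(a)\omega_q(b).
\end{equation}
This is [F, Cor.~2.12] for the functions $\theta(Z+e)\theta(Z-e)$, which span.
Combining the three formulae gives the following.

\begin{proposition}\label{first}
Suppose that $F_{g+1}(T)=F_g(\tau)+\varphi(\tau,Z)\xi+O(\xi^2)$, where $\varphi$
is a theta function of order $2$ in $Z$. Then along Fay's variation the
coefficient of $t$ in $F_{g+1}$ is
$$-4\pi i\,Q_{F_g}(a,b)-\Bigl(\varphi(0)B(a,b)+\frac12\sum_{p,q}
\frac{\pd^2\varphi}{\pd Z_p\pd Z_q}(0)\,\omega_p(a)\omega_q(b)\Bigr).$$
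\end{proposition}

In Section 3 of [CSB] and of [SB] these two terms are called $A$ and
$B\exp c_1$. It is argued there that if their sum vanishes then each does,
because rescaling the local co-ordinates multiplies $A$ by a character, while
$c_1$ is taken to be a single-valued holomorphic function of the scaling
parameters. But $\exp c_1=-E(a,b)^{-2}$ is multiplied by the same character, so
$c_1$ is multi-valued. The two terms can cancel, and in Section 3 they do.

Now let $C$ be hyperelliptic, given by $y^2=f(x)$, with involution $\iota$; we
allow $g=1$. Take a point $a\ne\iota a$ with $x(a)$ finite and put $z=x-x(a)$.
Fix a small $r>0$, and let $C^0$ be the part of $C$ where $|z|>r$. For small $t$
define $w=z(1-4t/z^2)^{1/2}$ on $C^0$. We complete $C^0$ in two ways.

The curve $C_t$ is $Y^2=(z^2-4t)f(x)$, and contains $C^0$ via $Y=wy$. It is
hyperelliptic of genus $g+1$ for $t\ne0$, and is a smoothing of
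$C/(a\sim\iota a)$ to which (\ref{xi}) applies. Extend the homology basis by
taking $A_{g+1}$ to be the vanishing cycle. Let $\omega_p^t$ be the normalized
differentials and $\tau(t)$ the upper left block of the period matrix.

The curve $\widehat C_t$ is obtained by filling each of the two holes of $C^0$
with a disc with co-ordinate $w$. This is a variation of Schiffer's kind. The
involution extends and the quotient is a sphere, so $\widehat C_t$ is
hyperelliptic of genus $g$. Let $\widehat\omega_p^t$ and $\widehat\tau(t)$ be its
normalized differentials and period matrix.

Let $\beta$ be the differential on $C$ with zero $A$-periods whose only poles
have principal parts $d(z^{-2})$ at $a$ and $-d(z^{-2})$ at $\iota a$.

\begin{proposition}\label{second}
For $p,q\le g$, and locally uniformly on $C^0$,
\begin{align*}
\widehat\tau_{pq}(t)&=\tau_{pq}+8\pi i\,t\,\omega_p(a)\omega_q(a)+O(t^2),\\
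\omega_p^t&=\widehat\omega_p^t-t^2\,\dot\omega_p(a)\,\beta+O(t^3),\\
\tau_{pq}(t)&=\widehat\tau_{pq}(t)
+4\pi i\,t^2\,\dot\omega_p(a)\dot\omega_q(a)+O(t^3).
\end{align*}
\end{proposition}

\begin{proof}
On $C^0$ both $\omega_p^t$ and $\widehat\omega_p^t$ are holomorphic in $t$, odd
under $\iota$ and equal to $\omega_p$ at $t=0$. We use the bilinear relation in
this form: a differential of the second kind with zero $A$-periods and principal
parts $dh$ has $B_q$-period $-2\pi i\sum\Res(h\omega_q)$.

Since $w=z-2t/z+O(t^2)$, the coefficient of $t$ in $\widehat\omega_p^t$ has
principal part $-2\omega_p(a)\,d(z^{-1})$ at $a$, and the opposite one at
$\iota a$. This gives the first formula.

Put $u=(z+w)/2$, so that $z=u+t/u$ and $w=u-t/u$. Then $u$ is a co-ordinate on
the neck of $C_t$, on which $\iota$ acts by $u\mapsto t/u$. There $\omega_p^t$
is exact and odd. On the other hand, a function of $w$ is invariant under
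$u\mapsto-t/u$. So on an annulus around $a$ we have
$$\omega_p^t=d\sum_{n\ge1}c_n(t)\bigl(u^n-t^nu^{-n}\bigr),\qquad
\widehat\omega_p^t=d\sum_{n\ge1}\widehat c_n(t)\bigl(u^n+(-t)^nu^{-n}\bigr),$$
with holomorphic coefficients and $c_n(0)=\widehat c_n(0)$. The negative powers
of $u$ in the primitive of the difference are
$$-t(c_1-\widehat c_1)u^{-1}-t^2(c_2+\widehat c_2)u^{-2}+O(t^3).$$
This is $O(t^2)$, and $u=z+O(t)$. So the coefficient of $t$ in
$\omega_p^t-\widehat\omega_p^t$ is holomorphic on $C$. Its $A$-periods vanish,
so it is zero, and $c_n-\widehat c_n=O(t^2)$.

The coefficient of $t^2$ therefore has principal part
$-2c_2(0)\,d(z^{-2})=-\dot\omega_p(a)\,d(z^{-2})$ at $a$. It is odd and has zero
$A$-periods, which proves the second formula. The third follows, since
$\int_{B_q}\beta=-4\pi i\,\dot\omega_q(a)$.
\end{proof}

\section{Functions vanishing on $M_{g+m}$}

For $\epsilon,\delta\in\{0,1\}^G$ and $T\in\HH_G$ put
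$$\theta[\epsilon;\delta](T,z)=\sum_{n\in\Z^G+\epsilon/2}
\exp\pi i\bigl({}^tnTn+2n\cdot z+n\cdot\delta\bigr),$$
and omit $z$ when it is zero. Let $e_1,\dots,e_G$ be the unit vectors.

A \emph{dissection} of a curve of genus $G$ is a system of simple loops
$A_p,B_p$ in standard position. Two copies of the curve, cut along $A_1$ and
glued crosswise, form an \'etale double cover. The handles with $p\ge2$ have two
lifts $p,p'$. If $\widetilde T$ is the period matrix of the cover, then
$\Pi=(\widetilde T_{pq}-\widetilde T_{pq'})_{2\le p,q\le G}$ is that of the Prym
variety. The Schottky--Jung proportionalities ([FR], [F, Ch.~IV]) say that
\begin{equation}\label{SJ}
\theta[\epsilon;\delta](\Pi)^2=
\kappa\;\theta[0\epsilon;0\delta](T)\;\theta[0\epsilon;1\delta](T),
\end{equation}
where $T$ is the period matrix of the curve and $\kappa\ne0$ is independent of
the characteristic.

Fix $3\le j<k\le G$. For $\delta$ supported outside $\{1,2,j,k\}$ define
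$$r_1^\delta=\prod_\nu\theta[0;\nu+\delta],\qquad
r_2^\delta=\prod_\nu\theta[0;\nu+e_k+\delta],\qquad
r_3^\delta=\prod_\nu\theta[e_k;\nu+\delta],$$
where $\nu$ runs over the eight vectors supported on $\{1,2,j\}$. Define
functions $\rho_i^\delta$ on $\HH_{G-1}$, with rows indexed by $2,\dots,G$, by
the same formulae, where now $\nu$ runs over the four vectors supported on
$\{2,j\}$. By (\ref{SJ}), the number $\rho_i^\delta(\Pi)/\kappa^2$ is a square
root of $r_i^\delta(T)$. We call it the \emph{Prym root}.

The next lemma is one of Riemann's quartic relations. We include a proof because
the signs matter.

\begin{lemma}\label{riemann}
$\sum_\delta(\rho_1^\delta-\rho_2^\delta-\rho_3^\delta)=0$ on $\HH_{G-1}$.
\end{lemma}

\begin{proof}
Expand each product as a sum over vectors $x_2,\dots,x_G\in\Z^4$, except that
$x_k\in(\Z+\frac12)^4$ for $\rho_3^\delta$. Write $|x|$ for the sum of the
co-ordinates $x^1,\dots,x^4$. The general term is
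\begin{equation}\label{term}
\chi(x_2)\,\chi'(x_j)\,\exp\pi i\sum_{p,q}\Pi_{pq}\,x_p\cdot x_q,\qquad
\chi(x)=(-1)^{x^3+x^4},\quad\chi'(x)=(-1)^{x^2+x^4},
\end{equation}
multiplied by $\prod_p(-1)^{\delta_p|x_p|}$ and, for $\rho_2^\delta$, by
$(-1)^{|x_k|}$. Summing over $\delta$ confines $x_p$ to the root lattice $D_4$
for $p\ne2,j,k$. The permutations $(13)(24)$ and $(12)(34)$ of the four
co-ordinates multiply (\ref{term}) by $(-1)^{|x_2|}$ and $(-1)^{|x_j|}$
respectively. So we may also confine $x_2$ and $x_j$ to $D_4$.

For a coset $c$ of $D_4$ in its dual, let $\Sigma(c)$ be the sum of (\ref{term})
with $x_k\in c$ and all other $x_p\in D_4$. The sum in the lemma is a multiple
of $2\Sigma(c_0)-\Sigma(c_1)-\Sigma(c_2)$, where $c_0=\Z^4\setminus D_4$ and
$c_1,c_2$ are the half-integral cosets. Consider the change of sign of $x^1$ and
the reflection $x\mapsto x-\frac12|x|(1,1,1,1)$. These isometries preserve $D_4$
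and the restrictions of $\chi,\chi'$ to it, and together they permute
$c_0,c_1,c_2$ transitively. So the three sums are equal.
\end{proof}

Now let $C$ be a dissected curve of genus $g\ge4$, with period matrix $\tau_0$,
at which none of the $r_i^\delta$ vanishes. For $3\le j<k\le g$ define, near
$\tau_0$,
$$s_{jk}=\sum_\delta\Bigl(\sqrt{r_1^\delta}-\sqrt{r_2^\delta}
-\sqrt{r_3^\delta}\Bigr),$$
using the branches whose values at $\tau_0$ are the Prym roots. By Lemma
\ref{riemann}, $s_{jk}$ vanishes on $M_g$ near $C$. The number of these
functions is $(g-2)(g-3)/2$, the codimension of $M_g$ in $A_g$.

\begin{lemma}\label{independent}
Outside a proper analytic subset of Teichm\"uller space the $r_i^\delta$ do not
vanish and the differentials $ds_{jk}(\tau_0)$ are linearly independent.
\end{lemma}

\begin{proof}
The Prym roots, and so these differentials, are meromorphic on Teichm\"uller
space. It is therefore enough to find one good curve. Put
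$u_p=\exp\pi i\tau_{pp}$ and $y_{pq}=\exp2\pi i\tau_{pq}$ for $p<q$. Start from
$\PP^1$ with $g$ general pairs $a_p,b_p$ identified. Smooth the nodes
$2,\dots,g$ slightly, and then the first node by a much smaller amount, taking
the $A_p$ to be the vanishing cycles. Then $u$ is close to $0$ and $y$ is close
to the point
$$y^0_{pq}=\frac{(a_p-a_q)(b_p-b_q)}{(a_p-b_q)(b_p-a_q)}.$$
Near $(0,y^0)$ we have $\theta[0;\delta]=1+O(u)$ and, if $\delta_k=0$,
$\theta[e_k;\delta]=2u_k^{1/4}(1+O(u))$. So there are branches
$$\sqrt{r_1^\delta}=1+O(u),\qquad\sqrt{r_2^\delta}=1+O(u),\qquad
\sqrt{r_3^\delta}=16u_k(1+O(u))$$
that are holomorphic in $(u,y)$. At $u_1=0$ they equal the $\rho_i^\delta$ of
the matrix $(\tau_{pq})_{p,q\ge2}$. As the first node re-forms, the double cover
tends to two copies of the curve of genus $g-1$, joined at two points. Hence
$\Pi$ tends to that matrix and $\kappa\to1$. So on our curves these branches are
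the Prym roots.

With these branches $s_{jk}$ is even in $u_1,u_2,u_j$ and odd in $u_k$. It
vanishes on $u_1=0$ by Lemma \ref{riemann}, and it is symmetric in the indices
$1,2,j$. Therefore
$$s_{jk}=u_1^2u_2^2u_j^2u_k\,\widetilde s_{jk}$$
with $\widetilde s_{jk}$ holomorphic. Its value at $u=0$ is $2^{g-4}\Psi$,
evaluated at the six $y_{pq}$ with $p,q\in\{1,2,j,k\}$, where $\Psi$ is the
coefficient of $u_1^2u_2^2u_3^2u_4$ in the function $s_{34}$ of genus $4$. By
continuity $\Psi$ vanishes at $y^0$. We claim that $\pd\Psi/\pd y_{34}$ does
not.

Let $\vartheta_\nu(z)$ be the function $\theta[0;\nu]$ for the matrix
$(\tau_{pq})_{p,q\le3}$, and take $z=(\tau_{14},\tau_{24},\tau_{34})$. The
coefficient of $u_4$ in $s_{34}$ is
$$2\prod_\nu\vartheta_\nu(0)^{1/2}\cdot
\sum_\nu\frac{\vartheta_\nu(z)}{\vartheta_\nu(0)}
-16\prod_\nu\vartheta_\nu(z/2)^{1/2}.$$
Only the terms $n\in\{0,\pm1\}^3$ of the theta series contribute to $\Psi$. So
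$\Psi$ is a Laurent polynomial in which $y_{34}$ has only the exponents
$-1,0,1$.

To see that $\Psi\ne0$, consider the monomial $y_{14}y_{24}y_{34}$. In the first
summand it requires the term $n=(1,1,1)$ of $\vartheta_\nu(z)$, which carries
$y_{12}y_{13}y_{23}$. That factor cannot be cancelled, because
$n_1n_2=n_1n_3=n_2n_3=-1$ has no solution. In the second summand only $n=0$ and
the unit vectors contribute. Now
$$\prod_\pm(1\pm w_1\pm w_2\pm w_3)=N^2-64w_1^2w_2^2w_3^2,$$
where $N$ is a polynomial of degree $4$ with constant term $1$. So
$w_1^2w_2^2w_3^2$ has coefficient $-32$ in the square root, and
$y_{14}y_{24}y_{34}$ has coefficient $512$ in $\Psi$.

Normalize so that $(a_1,b_1)=(0,\infty)$ and $a_2b_2=1$. General values of
$y^0_{1q}$ and $y^0_{2q}$ are attained by exactly two pairs, which have the form
$(a_q,b_q)$ and $(1/b_q,1/a_q)$. So the five cross-ratios other than $y^0_{34}$
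are general, and the two choices of the fourth pair give two values of
$y^0_{34}$. These values are distinct in general, since only the first vanishes
when $a_3=a_4$. Thus $y_{34}\Psi$ is a non-zero polynomial of degree at most $2$
in $y_{34}$ with two distinct roots. Both are simple, as claimed.

It follows that the square matrix $(\pd\widetilde s_{jk}/\pd y_{j'k'})$, with
$3\le j'<k'\le g$, is diagonal and invertible at $(0,y^0)$. It is then
invertible at our smooth curves, where $ds_{jk}$ is a non-zero multiple of
$d\widetilde s_{jk}$.
\end{proof}

Let $U\subset M_g$ be the set of curves without non-trivial automorphisms that
have a dissection as in Lemma \ref{independent}. It is open and dense in the
classical topology. Fix $C\in U$ with such a dissection, and let $x$ be its
point in $A_g$.

We recall the local structure of $A_{g+m}^S$ at $x$ [Fr2, Ch.~II]. For a
neighbourhood $V$ of $\tau_0$ and $c>0$, let $\sW$ be the set of $T\in\HH_{g+m}$
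such that $\tau\in V$ and the quadratic form
$$Y=\im W-{}^t(\im Z)(\im\tau)^{-1}(\im Z)$$
exceeds $c$ on $\Z^m\setminus0$. Let $P$ be the group generated by
\begin{enumerate}
\item[(i)] $(Z,W)\mapsto(Zv,{}^tvWv)$, with $v\in GL_m(\Z)$;
\item[(ii)] the integral symmetric translations of $W$;
\item[(iii)] $Z\mapsto Z+\mu$ and
$(Z,W)\mapsto(Z+\tau\lambda,\,W+{}^t\lambda Z+{}^tZ\lambda+{}^t\lambda\tau\lambda)$,
with $\lambda,\mu$ integral.
\end{enumerate}
The stabilizer of $\tau_0$ in $Sp_{2g}(\Z)$ is $\pm1$. So for small $V$ and
large $c$ the quotients $\sW/P$ are the intersections with $A_{g+m}$ of a basis
of neighbourhoods of $x$. Since $A_{g+m}^S$ is normal, a bounded $P$-invariant
holomorphic function on $\sW$ defines a holomorphic germ at $x$.

For $\alpha=(\epsilon;\delta)\in\FF_2^{2g}$ and $\eta\in\FF_2^m$ put
$$\theta_{\alpha,\eta}(T)=\theta[\epsilon0;\delta\eta](T)
=\sum_{n\in\Z^m}(-1)^{n\cdot\eta}\exp(\pi i\,{}^tnWn)\,\theta_\alpha(\tau,Zn).$$
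The term of index $n$ is $O(\exp(-\pi\,{}^tnYn))$, uniformly on $\sW$. So
$\theta_{\alpha,\eta}(T)-\theta_\alpha(\tau)$ tends uniformly to $0$ as
$c\to\infty$.

Regard $s=s_{jk}$ as a holomorphic function of the vector $(\theta_\alpha)$ of
theta constants near its value at $\tau_0$. For an affine map
$\psi:\FF_2^{2g}\to\FF_2^m$, let $s^\psi$ be the result of replacing each
$\theta_\alpha(\tau)$ by $\theta_{\alpha,\psi(\alpha)}(T)$. For small $V$ and
large $c$ this is holomorphic and bounded on $\sW$. Define
$$S_{jk}^{(m)}=2^{-m(2g+1)}\sum_\psi s^\psi,$$
the average over all affine maps $\psi$.

\begin{proposition}\label{germs}
$S_{jk}^{(m)}$ is a holomorphic germ on $A_{g+m}^S$ at $x$ that vanishes on
$M_{g+m}^S$. Its restriction to $A_{g+m-1}^S$ is $S_{jk}^{(m-1)}$, and
$S_{jk}^{(0)}=s_{jk}$.
\end{proposition}

\begin{proof}
Each generator of $P$ carries $\theta_{\alpha,\eta}$ to some
$\theta_{\alpha,\eta'}$. For (i) and (ii), $\eta\mapsto\eta'$ is an affine
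bijection independent of $\alpha$. For (iii), $\eta'$ is
$\eta+{}^t\mu\epsilon$ or $\eta+{}^t\lambda\delta$. So $P$ permutes the
$s^\psi$, and $S=S_{jk}^{(m)}$ is invariant. Letting $W_{mm}\to i\infty$ gives
the statement about restriction.

Let $s^0$ be the average of the $s^\psi$ over the \emph{constant} maps $\psi$.
It is invariant under (i) and (ii), and $S$ is an average of translates of $s^0$
by products of elements (iii). By definition
$$2^ms^0=\sum_\delta\Bigl(\sqrt{r_1^\delta}-\sqrt{r_2^\delta}
-\sqrt{r_3^\delta}\Bigr)\quad\text{in genus }g+m,$$
where for $\delta=(\delta',\eta)$ we take the root that is close to
$\sqrt{r_i^{\delta'}}(\tau_0)$.

Consider the proper surjection $\overline M_{g+m}\to M_{g+m}^S$ that sends a
stable curve to the Jacobian of its normalization [N]. By Torelli's theorem, its
fibre over $x$ consists of the stable curves whose normalization is $C$ together
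with rational curves. Each is obtained by glueing in pairs the marked points of
a stable $2m$-pointed curve of genus $g$ with stabilization $C$. Such pointed
curves form a connected family, so the fibre is connected. Now
$\overline M_{g+m}$ is normal, so a connected open neighbourhood of the fibre is
irreducible, and by properness its image contains a neighbourhood of $x$. Hence
it is enough to show that $S$ vanishes on the smooth curves near one point of
the fibre.

Take the point $C_0=C/(a_l\sim b_l)_{1\le l\le m}$, where $a_l$ and $b_l$ are
joined by disjoint arcs that avoid the dissection. A smooth curve near $C_0$ is
dissected by the loops of $C$, the vanishing cycles and the closed-up arcs. As
it tends to $C_0$, its double cover tends to the double cover of $C$ with $2m$
pairs of points identified. So the upper left block of its Prym matrix $\Pi$
tends to the Prym matrix $\Pi_0$ of $C$, the last $m$ diagonal entries tend to
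$i\infty$, and the other entries stay bounded. Therefore
$\rho_i^{(\delta',\eta)}(\Pi)\to\rho_i^{\delta'}(\Pi_0)$, and $\kappa$ tends to
the constant for $C$. These limits are non-zero, so near $C_0$ the Prym roots
are exactly the roots that occur in $s^0$. By Lemma \ref{riemann}, $s^0(T)=0$
for all these curves.

Next move $b_l$ around a loop $\gamma$ in $C$ that avoids the other points,
carrying the nearby smooth curves along. For small smoothing parameters $T$
stays in $\sW$, so the identity $s^0(T)=0$ persists by analytic continuation.
The monodromy fixes the vanishing cycles and acts trivially on $H_1(C)$. So it
lies in the group generated by (ii) and (iii), and it adds $\int_\gamma\omega$
to the $l$th column of $Z$. Modulo the central subgroup (ii), such monodromies
give every element of that group. Hence all translates of $s^0$ vanish at $T$,
and $S(T)=0$.
\end{proof}

For $m=1$ the vanishing can be checked by hand to first order. Write
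$s=\sum\pm R$, where each $R$ is a product of eight factors
$\theta_\alpha^{1/2}$. The coefficient of $\xi$ in $S^{(1)}$ is
$$\varphi=-\frac12\sum\pm R\sum_\alpha
\frac{\theta_\alpha(\tau,Z)^2}{\theta_\alpha(\tau)^2}.$$
Then $\varphi(0)=-4s$, and the heat equation gives
$\frac12\,\pd^2\varphi/\pd Z_p\pd Z_q(0)=-4\pi i\,\pd_{pq}s$. So the two terms
in Proposition \ref{first} cancel, although neither is identically zero.

\begin{theorem}\label{transverse}
For all $m\ge0$ the scheme $M_{g+m}^S\cap A_g^S$ is equal to $M_g$ along $U$.
\end{theorem}

\begin{proof}
At $x\in U$ the intersection contains $M_g$, and by Proposition \ref{germs} its
ideal contains every $s_{jk}$. By Lemma \ref{independent} these functions define
a smooth germ of dimension $3g-3$, which must be that of $M_g$.
\end{proof}

\begin{corollary}
For every $g\ge4$ and $m\ge1$ there are modular forms for $Sp_{2g+2m}(\Z)$ that
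vanish on $M_{g+m}$ and whose images under $\Phi^m$ generate the ideal of $M_g$
at every point of $U$. In particular, some form that vanishes on $M_{4+m}$ is
taken by $\Phi^m$ to a form divisible exactly once by Schottky's.
\end{corollary}

\begin{proof}
The bundle of modular forms is ample on $A_{g+m}^S$, so the ideal sheaf of
$M_{g+m}^S$ is generated by forms of some large weight. Schottky's form is a
reduced equation of $M_4$ [I2].
\end{proof}

\section{Modular forms vanishing on $\Hyp_g$}

A \emph{tower} is a sequence $F=(F_g)_{g\ge g_0}$ of holomorphic functions on
the spaces $\HH_g$, for some $g_0\ge1$, with expansions of the form
$$F_{g+1}(T)=F_g(\tau)+\sum_{n\ge3}\varphi_n(\tau,Z)\,\xi^n.$$
Thus the terms in $\xi$ and $\xi^2$ are absent. No modularity is required. The
theta series of an even lattice with no vectors of norm $2$ or $4$ form a tower.
If $F$ is a tower, $g_1\ge g_0$ and $p,q\le g_1$, then $(\pd_{pq}F_g)_{g\ge g_1}$
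is also a tower.

\begin{theorem}\label{tower}
A tower that vanishes at every period matrix of every hyperelliptic curve is
zero.
\end{theorem}

\begin{proof}
It is enough to prove that every such tower has $dF_g=0$ at all hyperelliptic
period matrices. For then the same applies to its derivatives, so that $F_g$
vanishes to infinite order at these points.

We prove by induction on $n\ge1$ that \emph{for every $g\ge g_0$, and every
hyperelliptic curve $C$ of genus $g$ with any symplectic basis, $Q=Q_{F_g}$
vanishes to order at least $2n$ along the diagonal of $C\times C$.} This forces
$Q=0$, and so $dF_g=0$.

Use the variations $C_t$ and $\widehat C_t$ at a general point $a$. Since
$F_g(\widehat\tau(t))=0$, Proposition \ref{second} gives $Q(a,a)=0$. A symmetric
section vanishes to even order along the diagonal, so the case $n=1$ holds.

Assume the statement for $n$. Then on every hyperelliptic curve, and in any
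local co-ordinate $z$,
\begin{equation}\label{jet}
\sum_{p,q}\pd_{pq}F\cdot\omega_p^{(n-1)}(z)\,\omega_q^{(n-1)}(z)=0,
\end{equation}
where $\omega^{(n-1)}$ is the $(n-1)$st derivative of $\omega/dz$. Indeed, the
left side is a derivative of $Q$ of order $2n-2$, restricted to the diagonal.

Apply (\ref{jet}) to $C_t$ and to $\widehat C_t$, at the same point of $C^0$
near $a$ and with the same co-ordinate $z$. On $C_t$ we have $\xi=O(t)$, while
$Z(t)$ and $\omega_{g+1}^t$ are bounded. Since $F$ is a tower, the terms with
$p=g+1$ or $q=g+1$ are $O(t^3)$, and for $p,q\le g$ we have
$\pd_{pq}F_{g+1}=\pd_{pq}F_g(\tau(t))+O(t^3)$. Subtract the two identities and
take the coefficient of $t^2$. By Proposition \ref{second} the result is
\begin{multline*}
4\pi i\sum_{p,q,r,s}\pd_{pq}\pd_{rs}F_g(\tau)\;
\dot\omega_r(a)\dot\omega_s(a)\;\omega_p^{(n-1)}(z)\,\omega_q^{(n-1)}(z)\\
=2\,\beta^{(n-1)}(z)\;\frac{\pd^nQ}{\pd z^{n-1}\pd z'}(z,0).
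\end{multline*}
This identity involves only the curve $C$, and it continues analytically to a
punctured neighbourhood of $z=0$.

The left side is holomorphic at $z=0$, while $\beta^{(n-1)}$ has a pole of order
exactly $n+2$. Write $Q(z,z')=(z-z')^{2n}R(z,z')$. Then
$$\frac{\pd^nQ}{\pd z^{n-1}\pd z'}(z,0)=-\frac{(2n)!}{n!}\,R(0,0)\,z^n+O(z^{n+1}),$$
so the right side has a double pole unless $R(0,0)=0$. As $a$ was general, $R$
vanishes on the diagonal, and by symmetry it does so to order at least $2$. This
is the statement for $n+1$.
\end{proof}

\begin{theorem}\label{rigid}
Suppose that the stable form $\sum_\Lambda c_\Lambda\Theta_\Lambda$ of weight
$k$ vanishes on $\Hyp_g$ for every $g$. If $L$ has no vectors of norm $2$ or
$4$, then $c_L=0$.
\end{theorem}

\begin{proof}
We reduce to differences of theta series as in [C]. The block sums of
hyperelliptic period matrices form a monoid. Each such sum is a limit of
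hyperelliptic period matrices, as one sees by smoothing a chain of curves joined
at Weierstrass points. So the given form vanishes on the monoid. Each
$\Theta_\Lambda$ is multiplicative on it, and distinct homomorphisms from a
monoid to $(\C,\times)$ are linearly independent. Hence $\sum c_\Lambda=0$,
where the sum is over those $\Lambda$ for which $\Theta_\Lambda=\Theta_L$ at all
hyperelliptic period matrices.

Such a $\Lambda$ has the same theta series as $L$ in genus $1$, so it too has no
vectors of norm $2$ or $4$. Then $\Theta_\Lambda-\Theta_L$ is a tower, and it is
zero by Theorem \ref{tower}. So $\Lambda\cong L$, and the sum has just the one
term $c_L$.
\end{proof}

\begin{corollary}
Give each even unimodular lattice $L$ of rank $2k$ the weight
$1/|\mathrm{Aut}\,L|$. The proportion of lattices that occur in some stable
equation of the hyperelliptic locus is at most $(4\pi)^k/(k-1)!$.
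\end{corollary}

\begin{proof}
By Siegel's theorem the mean of the theta series of genus $1$ is the Eisenstein
series of weight $k$. So the mean number of vectors of norm $2$ or $4$ is
$(2\pi)^k(2+2^{k-1})/\bigl((k-1)!\,\zeta(k)\bigr)$.
\end{proof}

Theorem \ref{rigid} applies to the two lattices $P_{48p}$ and $P_{48q}$ of rank
$48$ and minimum $6$ [CS]. So some hyperelliptic curve distinguishes them,
contrary to [C, Theorem 1.4(3)]. The reason is the term in $t^2$ in Proposition
\ref{second}. Even if $F$ is a tower and $F_g$ vanishes on $\Hyp_g$, the
function $F_{g+1}$ need only vanish to order $2$, and not $3$, along $C_t$.

\section{The case of lattices with short vectors}

Say that an even lattice $M$ of rank $n$ has \emph{Coxeter number} $h$ if its
roots $\rho$, the vectors of norm $2$, satisfy
$\sum_\rho(\rho\cdot x)^2=2h\,(x\cdot x)$ for all $x$. There are then $nh$
roots. This holds with $h=0$ if there are no roots. It also holds if the root
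system has rank $n$ and all its components have Coxeter number $h$ in the usual
sense. For $\mu\in(M^*/M)^g$ put
$$\Theta_{M,\mu}(\tau)=\sum_{x_p\in\mu_p}
\exp\pi i\sum_{p,q}(x_p\cdot x_q)\tau_{pq}.$$

Let $M,M'$ be even lattices with the same rank $n$ and the same Coxeter number
$h$, and fix an isometry between their discriminant quadratic forms. Put
$D_\mu=\Theta_{M,\mu}-\Theta_{M',\mu}$.

\begin{lemma}\label{roots}
In genus $g+1$ we have $D_{(\mu,0)}(T)=D_\mu(\tau)+\varphi(\tau,Z)\xi+O(\xi^2)$,
where $\varphi$ is a theta function of order $2$. If $\tau$ is the period matrix
of a curve, then
$$\frac{\varphi\bigl(\tau,\int_a^b\omega\bigr)}{E(a,b)^2}
=h\bigl(nD_\mu(\tau)B(a,b)+4\pi i\,Q_{D_\mu}(a,b)\bigr).$$
\end{lemma}

\begin{proof}
A root $\rho$ of $M$ contributes to $\varphi$ the series for $\Theta_{M,\mu}$
with the extra factor $\exp2\pi i\sum_pZ_p(x_p\cdot\rho)$. Since
$\rho\cdot\rho=2$, this is a theta function of order $2$. The sum over $\rho$
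has value $nh\,\Theta_{M,\mu}$ at $Z=0$. Its second derivatives there are
$8\pi ih\,\pd_{pq}\Theta_{M,\mu}$, because
$\sum_\rho(x_p\cdot\rho)(x_q\cdot\rho)=2h\,x_p\cdot x_q$. The same holds for
$M'$. Now apply (\ref{fay}).
\end{proof}

\begin{theorem}\label{moves}
Suppose that $n\le32$ and that all vectors of $M^*\setminus M$ and of
$M'^*\setminus M'$ have norm at least $n/8$. Then every $D_\mu$ vanishes at
every hyperelliptic period matrix.
\end{theorem}

\begin{proof}
In each genus the vector $D=(D_\mu)$ is modular of weight $n/2$ for the Weil
representation of the common discriminant form, whose image $\Gamma$ is finite.
So for any linear form $\ell$ the product
$G=\prod_{\gamma\in\Gamma}\ell(\gamma D)^4$ is a Siegel modular form of level
one and weight $k=2n|\Gamma|$. If $D(\tau)\ne0$, then $G(\tau)\ne0$ for general
$\ell$. So it is enough to show that every such $G$ vanishes on the
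hyperelliptic locus.

In genus $1$ we have $D_0=O(\xi^2)$, since the numbers of roots agree, and so
$D=O(|\xi|^{n/16})$. Then $G$ vanishes to order at least $k/8>k/12$ at the cusp,
and is zero.

Assume the result in genus $g$, and evaluate $D$ along $C_t$. If $\nu\ne0$, then
$D_{(\mu,\nu)}=O(|t|^{n/16})$ by the hypothesis on norms. For $\nu=0$, the
identity $D_\mu(\widehat\tau(t))=0$ and Proposition \ref{second} give
$$D_\mu(\tau(t))=O(t^2),\qquad Q_{D_\mu}(a,\iota a)=-Q_{D_\mu}(a,a)=0.$$
By Lemma \ref{roots}, $D_{(\mu,0)}=O(t^2)$. Since $n\le32$, it follows that
$G=O(|t|^{k/8})$.

Put $g'=g+1$. For a binary form $f$ of degree $2g'+2$, let $\Omega$ be the
matrix of $A$-periods of the differentials $x^idx/y$, $0\le i<g'$, on
$y^2=f(x)$, and let $T$ be the period matrix. Igusa [I1] showed that
$G(T)(\det\Omega)^{-k}$ is a polynomial in the coefficients of $f$, homogeneous
of degree $g'k/2$. The families $C_t$ cross the discriminant hypersurface
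transversally at its general point, and $\det\Omega$ has a non-zero limit along
them. So this polynomial vanishes to order at least $k/8$ on that hypersurface,
whose degree is $4g'+2$. As $(4g'+2)k/8>g'k/2$, the polynomial is zero.
\end{proof}

For unimodular lattices this contains Poor's theorem [P] on the Schottky form
and Codogni's equations of rank $24$ and $32$. The advantage of allowing a
discriminant is that $M$ and $M'$ can then be glued to a lattice of any size.

\begin{corollary}\label{infinite}
Let $I$ be the ideal of stable forms that vanish on every $\Hyp_g$. In each
weight $k=8,12,16,\dots$ there is an element of $I$ outside the ideal generated
by the elements of $I$ of lower weight.
\end{corollary}

\begin{proof}
We have $\Theta_\Lambda\Theta_{\Lambda'}=\Theta_{\Lambda\oplus\Lambda'}$. So in
weight $k$ the smaller ideal involves only decomposable lattices. It is
therefore enough to find $L\not\cong L'$ of rank $2k$, with $L$ indecomposable
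and $\Theta_L-\Theta_{L'}\in I$. For $k=8$ take $D_{16}^+$ and $E_8^2$.

For the other weights we use the notation of [CS, Ch.~4] for glue vectors. Let
$M$ be generated by $A_{17}$ and $[6]$, and let $M'$ be generated by
$D_{10}\oplus E_7$ and $[1,1]$. The added cosets have minimum $4$. So both
lattices are even, of rank $17$, determinant $2$ and Coxeter number $18$. The
set $M^*\setminus M$ is the union of $[3],[9],[15]$, and $M'^*\setminus M'$ is
the union of $[2,1],[3,0]$. Both have minimum $5/2$. Hence the discriminant
forms agree, and Theorem \ref{moves} applies because $5/2>17/8$.

For $r\ge1$ let $K$ be the orthogonal complement of a root in $D_{8r}^+$. It has
determinant $2$, and the norms in $K^*\setminus K$ are $3/2$ modulo $2$. Glueing
$K$ to $M$ and to $M'$ gives even unimodular lattices $L$ and $L'$ of rank
$8r+16$, and
$$\Theta_L-\Theta_{L'}=\sum_\mu D_\mu\,\Theta_{K,\mu}\in I.$$
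The glue vectors have norm at least $4$, so they add no roots. Thus $L$ has root
system $A_{17}+E_7$ if $r=1$, and $A_{17}+A_1+D_{8r-2}$ if $r\ge2$, while that
of $L'$ has no component $A_{17}$. So $L\not\cong L'$. The roots of $L$ have
full rank, and no non-empty proper union of components has rank divisible by
$8$. So $L$ is indecomposable.
\end{proof}

Codogni's stronger expectation, that $I$ cuts out $\Hyp_g$ among the
indecomposable abelian varieties, is not decided by these results.

\section{The plane quintic case}

Let $F=\Theta_{E_8^2}-\Theta_{D_{16}^+}$. Lemma \ref{roots} applies with $n=16$
and $h=30$. We use the theorem of Grushevsky and Salvati Manni [G-SM] that the
divisor of $F_5$ on $M_5$ is the trigonal locus, with multiplicity one. (That
$F_5$ is not identically zero on $M_5$ also follows from Proposition \ref{first}
and Lemma \ref{roots}. They give $-124\pi i\,Q_{F_4}(a,b)$ as the coefficient of
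$t$, and this is non-zero by [I2].)

For a smooth ternary quintic $f(x,y,z)$, work in the chart $z=1$. Let $T$ be a
period matrix of the curve, and let $\Omega$ be the matrix of $A$-periods of the
differentials $P\,dx/f_y$, where $P$ runs over the six quadratic monomials.

\begin{theorem}\label{quintic}
There is a constant $c\ne0$ such that $F_6(T)=c\,(\det\Omega)^8\disc(f)$.
\end{theorem}

\begin{proof}
The function $F_6(T)(\det\Omega)^{-8}$ is independent of the homology basis and
homogeneous of degree $48$ in $f$. It extends across the quintics with a single
node, and it vanishes there because their normalizations are trigonal of genus
$5$. So it is a polynomial divisible by $\disc(f)$, which is irreducible of
degree $48$. It remains to show that it is not zero.

Take a general quintic $f=xyz^3+f_3z^2+f_4z+f_5$ with a node at $o=(0:0:1)$,
where the $f_i$ are forms in $x,y$. Let $C$ be its normalization, and let $a,b$
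be the points over $o$, with co-ordinates $x,y$ respectively. The pencil
$f-tz^5$ is a smoothing to which (\ref{xi}) applies. By Lemma \ref{roots}, the
coefficient of $t$ in $F_6(T(t))$ is
\begin{equation}\label{coefficient}
\sum_{p,q\le5}\pd_{pq}F_5\cdot\frac{d\tau_{pq}}{dt}(0)-120\pi i\,Q_{F_5}(a,b).
\end{equation}

Write the normalized differentials as $P_p(t)\,dx/f_y$, with conics $P_p(t)$
that are holomorphic in $t$. At $t=0$ the conics $P_1,\dots,P_5$ pass through
$o$, and $P_6(o)=\pm1/2\pi i$. Put $H=\sum\pd_{pq}F_5\cdot P_p(0)P_q(0)$. Then
$H\,(dx/f_y)^2$ is the differential of $F_5|_{M_5}$ at $C$, so by [G-SM] it
spans the conormal line of the trigonal locus. That line is $H^0(2K_C-R)$, where
$R$ is the ramification divisor of the projection from $o$ [ACG, Ch.~XXI]. It
contains $f_z\,(dx/f_y)^2$, since the polar $f_z$ is singular at $o$ and passes
through $R$. Both $H$ and $f_z$ are quartics, so $H=\lambda f_z$ with
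$\lambda\ne0$.

If $P(o)=0$, then $P\,dx/f_y$ has the value $P_x(o)$ at $a$ and $-P_y(o)$ at
$b$. So $Q_{F_5}(a,b)$ is $-\frac12$ times the coefficient of $xyz^2$ in $H$.
That is, $Q_{F_5}(a,b)=-3\lambda/2$.

To compute the first term of (\ref{coefficient}), write the polar of the moving
quintic as
$$\lambda(f_z-5tz^4)=\sum_{p,q\le6}c_{pq}(t)P_p(t)P_q(t).$$
Products of conics span the quartics. So we can take $c(t)$ to be symmetric and
holomorphic, with $c(0)$ equal to $(\pd_{pq}F_5)$ bordered by zeros. Evaluating
at $o$ gives $c_{66}(t)=-5\lambda(2\pi i)^2t+O(t^2)$. The pairing between
quartics and deformations of a smooth quintic factors through its Jacobian ring
[CG], in which the polar is zero. Hence $\sum c_{pq}(t)\,dT_{pq}/dt=0$ for
$t\ne0$. Now $dT_{66}/dt=1/(2\pi it)+O(1)$, and the other entries of $T$ are
holomorphic at $t=0$. Letting $t\to0$ shows that the first term of
(\ref{coefficient}) is $10\pi i\lambda$.

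So (\ref{coefficient}) equals $190\pi i\lambda$, which is not zero.
\end{proof}

\end{document}
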